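\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\usepackage{amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\es}{\emptyset}
\newcommand{\bP}{{\bf P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\weyl}{{\mathsf w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Extended Q-system using a Ladder Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ekhammar and Volin that the $\so_{2r}$ Wronskian Bethe equations imply all relations of the extended Q-system. The vector Q-function acts on the shifts of the spinor Q-function as a ladder operator, and moving it through a product of $\Gamma$-matrices reproduces the row expansion of a Wronskian.
\end{abstract}

\maketitle
\tableofcontents

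\section{Introduction}

The Bethe algebra of an integrable model can be described by Baxter Q-functions and the functional relations between them. For $\gl_r$ these relations are easy to account for: the Q-functions are Wronskians of $r$ basic ones, and the relations are identities between minors \cite{KLWZ,Tsuboi}. For $\so_{2r}$ the Q-functions form tensors and spinors, and they obey a much longer list of orthogonality, Fierz, projection and normalisation conditions, known as the extended Q-system. Our aim is to account for this list by equally elementary means.

The list was assembled by G.~Ferrando, R.~Frassek and V.~Kazakov \cite{FFK} and by S.~Ekhammar, H.~Shu and D.~Volin \cite{ESV}. In the first work some relations were conjectural for general rank. The second obtained them from the ODE/IM correspondence, following \cite{Sun,MRV}. Ekhammar and Volin \cite{EV} then singled out two equations on the spinor components $\Psi_\es,\Psi_a,\Psi_{ab}$, the Wronskian Bethe equations, and proved that they imply the entire list \cite[Theorem~2]{EV}. Their proof computes spinor bilinears with positive indices and reaches the other components by raising indices and reordering $\Gamma$-matrices. For the Fierz relation of rank $r$ the reordering terms survive, and a calculation in three cases, which occupies part of an appendix, is needed to match them. We know of no other proof. A related line of work realises Q-functions for general Lie algebras as generalised minors \cite{KZ,GHL,Zeitlin}. It explains the QQ-relations, but it does not start from the Wronskian Bethe equations, and we shall not use it.

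Our proof regards the vector Q-function as an operator $v=V^i\Gamma_i$ on spinors. The Wronskian Bethe equations show in a few lines that $v$ annihilates $r-1$ consecutive shifts of $\Psi$ and moves each of the two adjacent shifts one step inwards. The anticommutator of two shifts of $v$ then gives the orthogonality and normalisation of vectors. The graded commutator of $v$ with $\Gamma^I$ gives the projection and Fierz relations for all $I$ at once, rank $r$ included.

Several ingredients are borrowed. Studying pure spinors and their bilinears through the vectors that annihilate them is the classical method of Cartan and Chevalley \cite{Cartan,Chevalley}. The ladder relations are fusion and projection properties, in the sense of \cite{ESV}, for the product of a vector and a spinor. From \cite{EV} we take the parameterisation, the formula in Lemma~\ref{lem:positive}, the freedom to shift $\mu_{ab}$, and the routine steps that pass from vectors to their Wronskians and from Fierz relations to QQ-relations. Our contribution is to get the ladder relations directly from the Wronskian Bethe equations and to base the proof on them. Everything we use is proved below, apart from the Cauchy--Binet and Desnanot--Jacobi determinant identities.

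Section~\ref{sec:system} fixes conventions and lists the relations to be derived. Section~\ref{sec:pure} introduces the parameterisation, proves two lemmas and the theorem, and ends with the existence and uniqueness statement that accompanies the theorem in \cite{EV}.

\section{\label{sec:system}Extended \texorpdfstring{$\so_{2r}$}{so(2r)} Q-system}

Let $r\geq3$. By functions we mean elements of a commutative $\mathbb C$-algebra with an automorphism, the shift, whose $n$-th power is written $f\mapsto f^{[n]}$. Examples are the meromorphic functions of a spectral parameter, and all functions on a set with a free action of $\mathbb Z$. We put
\begin{equation}
f^\pm=f^{[\pm1]}\,,\qquad W(f_1,\ldots,f_k)=\det\big(f_t^{[k+1-2s]}\big)_{s,t=1}^k\,,\qquad \CS_m=\{-m,-m+2,\ldots,m\}\,.
\end{equation}
Indices $a,b,c$ run over $1,\ldots,r$ and form multi-indices $A,B$. Indices $i,j$ run over $\pm1,\ldots,\pm r$ and form multi-indices $I$. Lowering an index changes its sign, $V_i=V^{-i}$. Repeated indices are summed, and repeated multi-indices are summed over increasing sequences.

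Spinors are polynomials $\psi=\psi_A\theta^A$ in Grassmann variables $\theta^1,\ldots,\theta^r$. We write $\int\psi$ for the coefficient of $\theta^1\cdots\theta^r$, and $\tilde\psi$ for the result of reversing the order of factors in each monomial. The projectors onto even and odd spinors are $\Pi_\pm$ (called $\Gamma^\pm$ in \cite{EV}). The $\Gamma$-matrices are $\Gamma^a=\theta^a$ and $\Gamma_a=\partial_a$, so that $\{\Gamma_i,\Gamma^j\}=\delta_i^j$, and $\Gamma^I$ is their antisymmetrised product with total weight one. For $x=X^i\Gamma_i$ and $I=i_1\ldots i_k$, moving $x$ through $\Gamma^{i_1}\cdots\Gamma^{i_k}$ and antisymmetrising gives
\begin{equation}\label{eq:Leibniz}
x\,\Gamma^I-(-1)^k\,\Gamma^I x=\sum_{s=1}^k(-1)^{s-1}X^{i_s}\,\Gamma^{I\setminus i_s}\,.
\end{equation}

Spinors are paired by $\langle\chi,\psi\rangle=\chi^{\rm T}C\psi$, where $C=(-1)^{\binom r2}(\theta^1+\partial_1)\cdots(\theta^r+\partial_r)$ and transposition refers to the monomial basis. We shall use three standard properties, with $k=|I|$:
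\begin{subequations}
\begin{align}
\label{eq:adjoint}
\langle\Gamma^i\chi,\psi\rangle&=(-1)^{r-1}\langle\chi,\Gamma^i\psi\rangle\,,\\
\label{eq:integral}
\langle\chi,\psi\rangle&=\textstyle\int\psi\,\tilde\chi\,,\\
\label{eq:symmetry}
\langle\chi,\Gamma^I\psi\rangle&=(-1)^{k(r-1)+\binom k2+\binom r2}\langle\psi,\Gamma^I\chi\rangle\,.
\end{align}
\end{subequations}
The first holds because $(\Gamma^i)^{\rm T}=\Gamma^{-i}$ and $\Gamma^{-i}C=(-1)^{r-1}C\Gamma^i$. The second follows from the first and $\langle1,\psi\rangle=\int\psi$. The third follows from the other two, since reversing $k$ antisymmetrised factors costs $(-1)^{\binom k2}$. Note that the sign in \eqref{eq:symmetry} is $+1$ for $k=r$.

\medskip\noindent
An extended Q-system consists of a spinor $\Psi$ and antisymmetric tensors $V^I$, $|I|\leq r$, with $V^\es=1$, subject to the following relations. The tensors are Wronskians, and the vector satisfies fused orthogonality:
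\begin{align}
\label{eq:tensor}
V^{i_1\ldots i_k}&=W(V^{i_1},\ldots,V^{i_k})\,,\\
\label{eq:ortho}
(V^i)^{[m]}V_i^{[-m]}&=0\,,\qquad |m|\leq r-2\,.
\end{align}
The spinor satisfies the fused Fierz relations
\begin{subequations}\label{eq:Fierz}
\begin{align}
\label{eq:FierzA}
\langle\Psi^{[-m]},\Gamma^I\Pi_\pm\Psi^{[m]}\rangle&=V^I\,,\qquad m=r-1-|I|\geq0\,,\\
\label{eq:FierzB}
\langle\Psi^-,\Gamma^I\Psi^+\rangle&=V^I\,,\qquad |I|=r\,,
\end{align}
\end{subequations}
and the projection relations, which at $m=0$ say that it is pure:
\begin{equation}\label{eq:projection}
\langle\Psi^{[-m]},\Gamma^I\Pi_\pm\Psi^{[m]}\rangle=0\,,\qquad |m|\leq r-2-|I|\,.
\end{equation}
The normalisation conditions are
\begin{subequations}
\begin{align}
\label{eq:normV}
(V^I)^{[r-1]}V_I^{[1-r]}&=(-1)^{k(r-1)}\qquad(\text{sum over }|I|=k)\,,\\
\label{eq:normPsi}
\langle\Psi^{[1-r]},\Pi_\pm\Psi^{[r-1]}\rangle&=1\,.
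\end{align}
\end{subequations}

Last come the QQ-relations. Attach to the nodes of the Dynkin diagram $Q_{(k)}=(V^I)_{|I|=k}$ for $k\leq r-2$, $Q_{(r-1)}=\Pi_-\Psi$ and $Q_{(r)}=\Pi_+\Psi$. The component $V^I$ has weight $\sum_{i\in I}\varepsilon_i$, where $\varepsilon_{-a}=-\varepsilon_a$, and $\Psi_A$ has weight $\frac12\sum_a\varepsilon_a-\sum_{a\in A}\varepsilon_a$. For a Weyl group element $\weyl$, let $Q_{(k)}^{\weyl(1)}$ and $Q_{(k)}^{\weyl(2)}$ be the components of weights $\weyl\omega_k$ and $\weyl(\omega_k-\alpha_k)$, with $\omega_k$ the fundamental weights and $\alpha_k$ the simple roots. One requires
\begin{equation}\label{eq:QQ}
W\big(Q_{(k)}^{\weyl(1)},Q_{(k)}^{\weyl(2)}\big)=\pm\prod_{l\sim k}Q_{(l)}^{\weyl(1)}\,,
\end{equation}
where the product is over adjacent nodes and the sign depends only on $\weyl$ and $k$.

\section{\label{sec:pure}Pure spinor parameterisation}

\subsection{Wronskian Bethe equations}

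Take functions $\Psi_\es$, $\Psi_a$ and $\Psi_{ab}=-\Psi_{ba}$. The parameterisation divides by $\Psi_\es$, so this function is assumed invertible. The Wronskian Bethe equations of \cite{EV} are
\begin{equation}\label{eq:WBE}
\boxed{\;W(\Psi_1,\ldots,\Psi_r)=\prod_{n\in\CS_{r-3}}\Psi_\es^{[n]}\,,\qquad W(\Psi_a,\Psi_b)=W(\Psi_{ab},\Psi_\es)\,.\;}
\end{equation}
Set $\bP_a=\Psi_a/\Psi_\es$ and $\mu_{ab}=\Psi_{ab}/\Psi_\es$, and collect them into forms $\bP=\bP_a\theta^a$ and $\mu=\sum_{a<b}\mu_{ab}\theta^a\theta^b$. The coefficients of $\bP^{[m]}\bP^{[m-2]}\cdots\bP^{[-m]}$ are the Wronskians of $m+1$ functions $\bP_a$, so \eqref{eq:WBE} becomes
\begin{subequations}\label{eq:Pmu}
\begin{align}
\label{eq:PmuA}
\Psi_\es^{[r-1]}\Psi_\es^{[1-r]}\int\bP^{[r-1]}\bP^{[r-3]}\cdots\bP^{[1-r]}&=1\,,\\
\label{eq:PmuB}
\mu^+-\mu^-&=\bP^+\bP^-\,.
\end{align}
\end{subequations}

The other Q-functions are \emph{defined} from the triple $\Psi_\es,\Psi_a,\Psi_{ab}$ by Cartan's formula and by the tensor formula of \cite{EV}:
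\begin{subequations}\label{eq:def}
\begin{align}
\label{eq:defPsi}
\Psi&=\Psi_\es\,e^{\mu}(1+\bP)\,,\\
\label{eq:defUp}
V^A&=\Psi_\es^{[m]}\Psi_\es^{[-m]}\int\theta^A\,\bP^{[m]}\bP^{[m-2]}\cdots\bP^{[-m]}\,,& m&=r-1-|A|\geq0\,,\\
\label{eq:defDown}
V_{a_1\ldots a_p}{}^{B}&=\mu^{[n]}_{a_1c_1}\cdots\mu^{[n]}_{a_pc_p}\,V^{c_1\ldots c_pB}\,,& n&\in\CS_{r-1-p-|B|}\,.
\end{align}
\end{subequations}
Together with antisymmetry, this gives all $V^I$ with $|I|\leq r-1$. We shall see that the choice of $n$ does not matter. For $|I|=r$, the tensor $V^I$ is defined by \eqref{eq:tensor}. Equation \eqref{eq:PmuA} says precisely that $V^\es=1$.

\subsection{Tensors with positive indices}

Only one family of bilinears has to be evaluated by hand.

\begin{lemma}\label{lem:positive}
If \eqref{eq:PmuB} holds, then \eqref{eq:FierzA} holds for every multi-index $I=A$ with positive entries, including $A=\es$.
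\end{lemma}
\begin{proof}
Let $m=r-1-|A|$ and $p_s=\bP^{[m-2s]}$ for $s=0,\ldots,m$. By \eqref{eq:PmuB}, $\mu^{[m]}-\mu^{[-m]}=p_0p_1+\ldots+p_{m-1}p_m$. Since $\tilde\mu=-\mu$, formula \eqref{eq:integral} gives
\[
\langle\Psi^{[-m]},\theta^A\Pi_\pm\Psi^{[m]}\rangle=\Psi_\es^{[m]}\Psi_\es^{[-m]}\int\theta^A\,y_\pm\,(1+p_0p_1)\cdots(1+p_{m-1}p_m)\,(1+p_m)\,,
\]
where $y_+=1$ and $y_-=p_0$. Only terms of degree $m+1$ in the $p_s$ contribute, and as $p_s^2=0$ they must contain each $p_s$ once. There is exactly one such term. Indeed, the forms not supplied by $y_\pm$ have to be taken in consecutive pairs starting from the left, and $p_m$ is taken from the last bracket if it is left over. This term is $p_0p_1\cdots p_m$, and we obtain \eqref{eq:defUp}.
\end{proof}

\subsection{Vector as a ladder operator}

Consider now the odd operator
\begin{equation}
v=V^i\Gamma_i=V^a\partial_a+V_a\theta^a\,.
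\end{equation}

\begin{lemma}[Ladder relations]\label{lem:ladder}
If \eqref{eq:WBE} holds, then $V_a=\mu_{ab}^{[n]}V^b$ is the same for all $n\in\CS_{r-2}$, and
\begin{equation}\label{eq:ladder}
\boxed{\;v\,\Psi^{[n]}=0\quad\text{for }n\in\CS_{r-2}\,,\qquad v\,\Psi^{[\pm r]}=(\pm1)^{r-1}\,\Psi^{[\pm(r-2)]}\,.\;}
\end{equation}
\end{lemma}
\begin{proof}
Let $\iota=V^a\partial_a$, an odd derivation. By \eqref{eq:defUp},
\[
\iota\bP^{[n]}=\Psi_\es^{[r-2]}\Psi_\es^{[2-r]}\int\bP^{[n]}\,\bP^{[r-2]}\cdots\bP^{[2-r]}\,.
\]
For $n\in\CS_{r-2}$ the integrand has a repeated factor, and for $n=\pm r$ the integral is given by a shift of \eqref{eq:PmuA}. Thus
\begin{equation}\label{eq:iotaP}
\iota\bP^{[n]}=0\quad\text{for }n\in\CS_{r-2}\,,\qquad \Psi_\es^{[\pm r]}\,\iota\bP^{[\pm r]}=(\pm1)^{r-1}\Psi_\es^{[\pm(r-2)]}\,.
\end{equation}
By \eqref{eq:PmuB} and \eqref{eq:iotaP}, the one-form $\iota\mu^{[n]}=-\mu^{[n]}_{ab}V^b\theta^a$ is the same for all $n\in\CS_{r-2}$. This proves the claim about $V_a$, and it shows that for every spinor $\chi$
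\begin{equation}\label{eq:conjugation}
v\big(e^{\mu^{[n]}}\chi\big)=e^{\mu^{[n]}}\,\iota\chi\,,\qquad n\in\CS_{r-2}\,.
\end{equation}
The choice $\chi=1+\bP^{[n]}$ gives $v\Psi^{[n]}=0$. For $n=\pm(r-2)$, equation \eqref{eq:PmuB} reads $\mu^{[\pm r]}=\mu^{[n]}+\bP^{[\pm r]}\bP^{[n]}$, so that
\[
\Psi^{[\pm r]}=\Psi_\es^{[\pm r]}\,e^{\mu^{[n]}}\Big(1+\bP^{[\pm r]}\big(1+\bP^{[n]}\big)\Big)\,.
\]
Applying \eqref{eq:conjugation} and \eqref{eq:iotaP} to this expression gives $v\Psi^{[\pm r]}=(\pm1)^{r-1}\Psi^{[n]}$.
\end{proof}

\subsection{Deriving the extended Q-system}

\begin{theorem}[Ekhammar--Volin]\label{thm:main}
Let $\Psi_\es,\Psi_a,\Psi_{ab}$ solve the Wronskian Bethe equations \eqref{eq:WBE}. Then the Q-functions defined by \eqref{eq:def}, and by \eqref{eq:tensor} for $|I|=r$, are independent of the choice of $n$ and satisfy all the relations \eqref{eq:tensor}--\eqref{eq:QQ}.
\end{theorem}
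\begin{proof}
For $I=i_1\ldots i_k$ write $W^I=W(V^{i_1},\ldots,V^{i_k})$, with $W^\es=1$. Expansion along the first row reads
\begin{equation}\label{eq:Laplace}
W^I=\sum_{s=1}^k(-1)^{s-1}(V^{i_s})^{[k-1]}\,\big(W^{I\setminus i_s}\big)^-\,,\qquad k\geq1\,.
\end{equation}

\medskip\noindent{\it Spinor bilinears.}
Fix $\Pi=\Pi_+$ or $\Pi_-$ and put $F^I_m=\langle\Psi^{[-m]},\Gamma^I\Pi\Psi^{[m]}\rangle$. Let $0\leq m\leq r-2$ and $x=v^{[r-2-m]}$. By \eqref{eq:ladder}, $x$ sends $\Psi^{[-m-2]}$ to $(-1)^{r-1}\Psi^{[-m]}$ and annihilates $\Psi^{[m]}$. Being odd, it also annihilates $\Pi\Psi^{[m]}$. Hence \eqref{eq:adjoint} and \eqref{eq:Leibniz} give
\begin{equation}\label{eq:recursion}
F^I_m=\langle\Psi^{[-m-2]},x\,\Gamma^I\Pi\Psi^{[m]}\rangle=\sum_{s=1}^k(-1)^{s-1}(V^{i_s})^{[r-2-m]}\,\big(F^{I\setminus i_s}_{m+1}\big)^-\,.
\end{equation}
For $k=0$ the sum is empty. By induction on $k$, therefore, $F^I_m=0$ for $0\leq m\leq r-2-k$. This is \eqref{eq:projection} for $m\geq0$. Negative $m$ follow from \eqref{eq:symmetry}, because fixing the parity of one argument of $\langle\,\cdot\,,\Gamma^I\,\cdot\,\rangle$ amounts to fixing the parity of the other.

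Lemma~\ref{lem:positive} gives $F^\es_{r-1}=V^\es=1$, which is \eqref{eq:normPsi}. For $m=r-1-k$ the recursion \eqref{eq:recursion} is the same as \eqref{eq:Laplace}, and so
\begin{equation}\label{eq:FW}
F^I_{r-1-k}=W^I\,,\qquad 0\leq k\leq r-1\,.
\end{equation}

For $k=r$ take $x=v^{[r-1]}$, so that $x\Psi^-=(-1)^{r-1}\Psi^+$, and insert \eqref{eq:Leibniz} into $\langle\Psi^-,\,\cdot\;\Psi^-\rangle$. On the right, $\langle\Psi,\Gamma^{I\setminus i_s}\Psi\rangle=2W^{I\setminus i_s}$ by \eqref{eq:FW} summed over both projectors. With \eqref{eq:adjoint} and \eqref{eq:Laplace} we get
\[
\langle\Psi^+,\Gamma^I\Psi^-\rangle+\langle\Psi^-,\Gamma^I\Psi^+\rangle=2W^I\,.
\]
The two terms on the left are equal by \eqref{eq:symmetry}. This proves \eqref{eq:FierzB}.

\medskip\noindent{\it Wronskians.}
Let $k\leq r-1$. For positive indices, $V^A=W^A$ by Lemma~\ref{lem:positive} and \eqref{eq:FW}. If $n\in\CS_{r-1-k}$ and $l\in\CS_{k-1}$, then $n-l\in\CS_{r-2}$, and so $V_a^{[l]}=\mu^{[n]}_{ac}(V^c)^{[l]}$ by Lemma~\ref{lem:ladder}. The same matrix $\mu^{[n]}$ thus lowers the index in every row of a $k\times k$ Wronskian. By multilinearity in the columns, $W_{a_1\ldots a_p}{}^B$ equals the right-hand side of \eqref{eq:defDown} for each allowed $n$. This proves the independence of $n$ and \eqref{eq:tensor}, and it turns \eqref{eq:FW} into \eqref{eq:FierzA}.

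\medskip\noindent{\it Scalar products.}
The anticommutator $\{v^{[m]},v^{[-m]}\}$ is the scalar $(V^i)^{[m]}V_i^{[-m]}$, which is even in $m$. As $\Psi_\es$ is invertible, we can read this scalar off from its action on any shift of $\Psi$. For $0\leq m\leq r-2$ both operators annihilate $\Psi^{[r-2-m]}$, which proves \eqref{eq:ortho}. For $m=r-1$ we have
\[
v^{[r-1]}\Psi^+=0\,,\qquad v^{[r-1]}v^{[1-r]}\Psi^+=v^{[r-1]}\Psi^-=(-1)^{r-1}\Psi^+\,,
\]
so the scalar is $(-1)^{r-1}$. By the Cauchy--Binet formula, the left-hand side of \eqref{eq:normV} is the determinant of the $k\times k$ matrix with entries $\{v^{[r+k-2s]},v^{[2-r+k-2t]}\}$. The two shifts differ by $2(r-1-s+t)$. Hence the entries vanish for $s>t$ and equal $(-1)^{r-1}$ for $s=t$, which proves \eqref{eq:normV}.

\medskip\noindent{\it QQ-relations.}
The Desnanot--Jacobi identity, for the first and last rows and the last two columns of \eqref{eq:tensor}, is
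\begin{equation}\label{eq:Jacobi}
W(V^{Ii},V^{Ij})=V^I\,V^{Iij}\,.
\end{equation}
The remaining identities we need are components of \eqref{eq:FierzA}. Split $\{1,\ldots,r\}=A\sqcup B\sqcup K$. The operator $\Gamma_A{}^B=\pm\theta^B\partial_A$ kills all monomials except $\theta^A\theta^L$ with $L\subseteq K$. By \eqref{eq:symmetry}, only these monomials matter in either argument of $\langle\chi,\Gamma_A{}^B\psi\rangle$. Put $\psi'=\sum_{L\subseteq K}\psi_{AL}\theta^L$, and likewise for $\chi$. By \eqref{eq:integral} the pairing is then, up to a fixed sign, the coefficient of $\theta^K$ in $\psi'\tilde\chi'$. Thus \eqref{eq:FierzA} with its two projectors gives
\begin{subequations}
\begin{align}
\label{eq:K1}
\Psi_A\Psi_{Aa}&=\pm V_A{}^B&&\text{for }K=\{a\}\,,\\
\label{eq:K2}
W(\Psi_{Aa},\Psi_{Ab})=W(\Psi_{Aab},\Psi_A)&=\pm V_A{}^B&&\text{for }K=\{a,b\}\,.
\end{align}
\end{subequations}
There is no summation in \eqref{eq:Jacobi}--\eqref{eq:K2}.

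To compare with \eqref{eq:QQ}, let $\weyl\varepsilon_s=\varepsilon_{i_s}$. For $k\leq r-2$, the components $Q_{(k)}^{\weyl(1)},Q_{(k)}^{\weyl(2)}$ are $V^{Ii_k},V^{Ii_{k+1}}$ with $I=i_1\ldots i_{k-1}$, so \eqref{eq:Jacobi} settles the nodes $k\leq r-3$. At $k=r-2$, write $V^{i_1\ldots i_{r-1}}=\pm V_A{}^B$ and factorise it by \eqref{eq:K1}. The factors have weights $\frac12(\varepsilon_{i_1}+\ldots+\varepsilon_{i_{r-1}}\pm\varepsilon_{i_r})$, so they are $Q_{(r)}^{\weyl(1)}$ and $Q_{(r-1)}^{\weyl(1)}$, as required. Finally, write $V^{i_1\ldots i_{r-2}}=\pm V_A{}^B$. The four spinor components in \eqref{eq:K2} have weights $\frac12(\varepsilon_{i_1}+\ldots+\varepsilon_{i_{r-2}}\pm\varepsilon_{i_{r-1}}\pm\varepsilon_{i_r})$ and are paired by chirality, so \eqref{eq:K2} is \eqref{eq:QQ} at the two spinor nodes.
\end{proof}

\subsection{Existence and uniqueness}

In \cite{EV}, the theorem serves to reconstruct the Q-system from generic highest-weight components
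\[
Q^1_{(k)}=V^{1\ldots k}\quad(k\leq r-2)\,,\qquad Q^1_{(r-1)}=\Psi_r\,,\qquad Q^1_{(r)}=\Psi_\es\,.
\]
We include this consequence \cite[Theorem~3]{EV}, with the genericity condition made explicit. As there, the problem reduces to the familiar one for $\gl_r$. In this subsection, functions are arbitrary complex-valued functions on a set with a free action of $\mathbb Z$, and $f$ is called periodic if $f^+=f^-$.

\begin{theorem}
For any nowhere vanishing $Q^1_{(1)},\ldots,Q^1_{(r)}$ there is a triple $\Psi_\es,\Psi_a,\Psi_{ab}$ whose Q-functions \eqref{eq:def} form an extended Q-system with these highest-weight components. The triple is unique up to the symmetry
\[
\bP_a\mapsto g_{ab}\bP_b\,,\qquad(\mu_{ab})\mapsto g\,(\mu_{ab})\,g^{\rm T}+h\,,
\]
where $g$ is a periodic upper unitriangular matrix and $h$ is a periodic antisymmetric matrix.
\end{theorem}
\begin{proof}
The functions \eqref{eq:def} form an extended Q-system if and only if \eqref{eq:WBE} holds. One direction is Theorem~\ref{thm:main}. For the other, $V^\es=1$ is the first equation in \eqref{eq:WBE}, and the component \eqref{eq:K2} of \eqref{eq:FierzA} with $A=\es$ gives the second.

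By \eqref{eq:defUp}, prescribing the $Q^1_{(k)}$ and imposing \eqref{eq:PmuA} amounts to prescribing $\Psi_\es$ and nowhere vanishing values $w_a$ of the Wronskians $W(\bP_a,\ldots,\bP_r)$, $a=1,\ldots,r$. Start from $\bP_r=w_r$, and suppose that $\bP_{a+1},\ldots,\bP_r$ have been found. On each $2\mathbb Z$-orbit, $W(\bP_a,\ldots,\bP_r)=w_a$ is a linear recurrence of order $r-a$ for $\bP_a$. Its extreme coefficients $w_{a+1}^-$ and $\pm w_{a+1}^+$ never vanish. It is therefore solvable, and its homogeneous solutions form a space of dimension $r-a$. The functions $\bP_{a+1},\ldots,\bP_r$ are a basis of this space because $w_{a+1}\neq0$, and a periodic unitriangular change of these functions leaves the recurrence unchanged. By descending induction, $\bP$ exists and is unique up to $g$. Equation \eqref{eq:PmuB} then determines $\mu$ by summation along each orbit, up to $h$.
\end{proof}

\section{Conclusions}

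We derived the extended $\so_{2r}$ Q-system from the Wronskian Bethe equations for every rank, dividing by nothing other than shifts of $\Psi_\es$. The equations enter through one Grassmann integral and through the ladder relations \eqref{eq:ladder}. The projection and Fierz relations then turn out to be a single recursion \eqref{eq:recursion}, started from $0$ in the first case and from $1$ in the second.

This recursion does not distinguish positive indices from negative ones. That is why the index raising inside spinor bilinears used in \cite{EV} is not needed, and why the three-case calculation at rank $r$ reduces to one matrix element of \eqref{eq:Leibniz}. The pure spinor Q-system of \cite{EV}, which is the first equality in \eqref{eq:K2}, is obtained along the way for every solution of \eqref{eq:WBE}.

\end{document}
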